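\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{$\alpha$-modulation spaces for stratified Lie groups\\ of arbitrary step}
\author{Claude}
\date{Autonomous unpublished manuscript}
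\maketitle

\begin{abstract}
Berge attached $\alpha$-modulation spaces $M_{p,q}^{s,\alpha}(G)$ to rational stratified Lie groups of step at most two and showed that they differ from the Euclidean ones. We extend these spaces to all stratified Lie groups and decide exactly when the spaces of any two groups coincide, for all $0<p,q\leq\infty$, $s\in\R$, and $0\leq\alpha\leq1$. The answer involves a rational threshold for $\alpha$ that is computed from the two group laws. In particular, a single space with $\alpha<1$ and $(p,q)\neq(2,2)$ determines the group up to isomorphism. Our construction uses coordinates in which the left translations are affine. A Besicovitch set argument shows that, for $\alpha<1$ and $p\neq2$, all other homogeneous polynomial coordinates give spaces that depend on the partition of unity. It follows that for $\alpha<1$ bounded admissible partitions of unity exist in exponential coordinates only in step at most two, which settles a problem of Berge in the negative.
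\end{abstract}

\section{Introduction}

The $\alpha$-modulation spaces $M_{p,q}^{s,\alpha}(\R^n)$ of Gr\"obner \cite{Grobner} measure a distribution by cutting its Fourier transform into pieces, where a piece at the frequency $x$ has diameter about $(1+|x|)^\alpha$. They are decomposition spaces in the sense of \cite{FG}, and include the modulation spaces ($\alpha=0$) and the Besov spaces ($\alpha=1$). Fischer, Rottensteiner, and Ruzhansky \cite{FRR} replaced the translations of the frequency domain by those of the Heisenberg group and proved that the resulting modulation spaces are new; see \cite{Grochenig} for related coorbit spaces. Berge \cite{Berge} then attached a full scale $M_{p,q}^{s,\alpha}(G)$ to a stratified Lie group $G$, identified with $\R^n$ by the exponential map. His main result \cite[Theorem 5.6]{Berge} concerns groups that are rational and of step at most two. It shows that, apart from $L^2(\R^n)$, such a space can be a Euclidean $\alpha$-modulation space only if $G$ is abelian.

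The restriction on the step enters already in the definition. To know that the spaces do not depend on arbitrary choices, one uses a \textit{bounded admissible partition of unity} (BAPU), and for $\alpha<1$ these were only found in step at most two. Berge expected them to exist in general and made this the first open problem in \cite[Section 7]{Berge}. Three questions thus remain:
\begin{enumerate}[label=\arabic*)]
\item Can the scale $M_{p,q}^{s,\alpha}(G)$ be extended to every stratified Lie group?
\item When do the spaces of two groups $G$ and $H$ coincide, if neither is assumed to be abelian?
\item Do BAPUs exist in exponential coordinates when the step is three or more?
\end{enumerate}

We answer all three. A \textit{realization} of a stratified Lie group is a copy of the group on $\R^n$ with polynomial multiplication and linear dilations. We call it \textit{affine} if all left translations are affine maps. By a classical construction, every stratified Lie group has a canonical affine realization, and in step at most two this is the exponential one. We show that $M_{p,q}^{s,\alpha}(G)$ is well defined for every affine realization. No lattice is needed.

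The answer to the second question uses two pieces of data. The \textit{flag} of a realization is the lower central series of its Lie algebra, viewed as a chain of subspaces of $\R^n$. To two realizations with the same flag we attach a rational number $\gamma(G,H)\in[0,1]$, which is read off from the degrees of the monomials in $x^{-1}*_H(x*_Gy)$; see Definition \ref{def:index}.

\begin{theorem*}[Main Theorem]
Let $G$ and $H$ be affine realizations on $\R^n$ of arbitrary stratified Lie groups. Let $0<p_1,p_2,q_1,q_2\leq\infty$, $s_1,s_2\in\R$, and $0\leq\alpha_1,\alpha_2\leq1$. Then
\[M_{p_1,q_1}^{s_1,\alpha_1}(G)=M_{p_2,q_2}^{s_2,\alpha_2}(H)\]
if and only if $(p_1,q_1,s_1)=(p_2,q_2,s_2)=:(p,q,s)$ and one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $(p,q)=(2,2)$ and $s=0$;
\item $(p,q)=(2,2)$, $s\neq0$, and $G$ and $H$ have the same flag;
\item $(p,q)\neq(2,2)$, $G$ and $H$ have the same flag, and $\alpha_1=\alpha_2\geq\gamma(G,H)$.
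\end{enumerate}
Moreover, $\gamma(G,H)=0$ exactly when the group laws are identical, and $\gamma(G,H)<1$ implies that $G$ and $H$ are isomorphic. Every rational number in $[0,1]$ occurs as $\gamma(G,H)$.
\end{theorem*}

Berge's theorem corresponds to the case where $H=(\R^n,+)$, the group $G$ is rational of step at most two, and the exponents are at least one. Case (b) also corrects a detail: as stated, that theorem gives $\alpha_1=\alpha_2$ when $p=q=2$ and $s\neq0$, whereas $M_{2,2}^{s,\alpha}(\R^n)$ is the Sobolev space $H^s(\R^n)$ for every $\alpha$.

For two non-abelian groups, the closest earlier results concern the endpoints. For $\alpha_1=\alpha_2=1$ the spaces are anisotropic Besov spaces, which were classified by Cheshmavar and F\"uhr \cite{CF}. For $\alpha_1=\alpha_2=0$, Berge and Luef \cite{BL} showed that the covering of a rational group determines its growth vector, and Pansu's theorem \cite{Pansu} that quasi-isometric stratified groups are isomorphic can also be applied at this endpoint. The step from equal spaces to comparable coverings is modelled on the rigidity theorem of Voigtlaender \cite[Theorem 6.9]{Voigtlaender}. We prove a version that needs no BAPU. Hence the conditions in the Main Theorem are necessary for all realizations and all partitions of unity, including exponential coordinates in any step.

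Our second result shows that affine realizations are forced on us, and answers the third question.

\begin{theorem*}
Let $G$ be a realization of a stratified Lie group and let $0\leq\alpha<1$. Some generalized $\alpha$-covering for $G$ has a BAPU if and only if $G$ is affine. In exponential coordinates this happens if and only if the step is at most two. If $G$ is not affine and $p\neq2$, then for every partition of unity the space $M_{p,q}^{s,\alpha}(G)$ can be changed by merging neighbouring members of the partition into groups of bounded size.
\end{theorem*}

It was observed in \cite[Proposition 3.10]{Berge} that a particular covering for the Engel group is not almost structured, which rules out the usual way of constructing a BAPU. To rule out every construction we combine a degeneration argument for vector fields with the method of Fefferman's ball multiplier theorem \cite{Fefferman}.

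The paper is organized as follows. Section \ref{sec:prelim} introduces realizations. Coverings and partitions are constructed in Section \ref{sec:coverings}, and the spaces are defined in Section \ref{sec:spaces}. The Main Theorem is proved in Section \ref{sec:uniqueness} and the second theorem in Section \ref{sec:obstruction}. In Section \ref{sec:ahead} we return to the three questions and mention some open problems.

\section{Preliminaries}\label{sec:prelim}

We write $|x|$ for the Euclidean norm of a vector and $|A|$ for the Lebesgue measure of a set. The Fourier transform is $\hat f(x)=\mathcal Ff(x)=\int f(z)e^{-2\pi ix\cdot z}\,dz$. We put $Z:=\mathcal F^{-1}(C_c^\infty(\R^n))$, so that $\mathcal F$ identifies the dual $Z'$ with $\mathcal D'(\R^n)$. We write
\[\spec f:=\supp\hat f,\qquad T_\psi f:=\mathcal F^{-1}(\psi\hat f).\]
For every compact $K\subset\R^n$ and $0<p\leq\infty$ there is a constant $C$ such that
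\begin{equation}\label{eq:conv}
\|T_\psi f\|_p\leq C\|\mathcal F^{-1}\psi\|_{\min(p,1)}\|f\|_p
\end{equation}
whenever $\psi$ is smooth and $\supp\psi\cup\spec f\subset K$. This is Young's inequality for $p\geq1$, and \cite[Proposition 1.5.1]{Triebel} for $p<1$. We also use Khintchine's inequality: for $0<p<\infty$, the average of $|\sum_j\pm a_j|^p$ over all choices of signs is comparable to $(\sum_j|a_j|^2)^{p/2}$.

\subsection{Realizations of Stratified Lie Groups}

\begin{definition}
A \textit{realization} $G=(\R^n,*)$ of a stratified Lie group of step $m$ consists of a polynomial group law with identity $0$ and a decomposition $\R^n=V_1\oplus\dots\oplus V_m$ into non-zero subspaces, such that
\begin{itemize}
\item the linear maps $D_r$, $r>0$, that act on $V_l$ as multiplication by $r^l$ are automorphisms;
\item the Lie algebra $T_0G=\R^n$ is generated by $V_1$.
\end{itemize}
It is \textit{affine} if $y\mapsto x*y$ is an affine map for every $x$.
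\end{definition}

Up to a linear change of coordinates, these are the homogeneous Carnot groups of \cite{BLU}. Write $x_l$ for the component of $x$ in $V_l$. Homogeneity and the identities $x*0=0*x=x$ give
\begin{equation}\label{eq:triangular}
(x*y)_l=x_l+y_l+R_l(x_1,\dots,x_{l-1},y_1,\dots,y_{l-1})
\end{equation}
for polynomials $R_l$. Thus inversion is polynomial and left translations have Jacobian determinant one.

We fix a \textit{homogeneous norm}, that is, a continuous function, positive away from $0$, with $\|D_rx\|=r\|x\|$, $\|x^{-1}\|=\|x\|$, and $\|x*y\|\leq\|x\|+\|y\|$. One exists by \cite{HS}. By compactness and homogeneity,
\begin{equation}\label{eq:norm}
\|x\|\asymp\sum_l|x_l|^{1/l}.
\end{equation}
The balls $B(x,r)$ of the metric $d(x,y):=\|x^{-1}*y\|$ are open and connected. Their measure is $r^Q|B(0,1)|$, where $Q:=\sum_ll\dim V_l$. We put $\br x:=1+\|x\|$, and add the name of the group to a symbol when two groups are present.

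The \textit{flag} of $G$ is the sequence $F_l:=V_l\oplus\dots\oplus V_m$, with $F_l:=\{0\}$ for $l>m$. It is the lower central series of the Lie algebra, so it depends only on the group law. It determines $Q=\sum_l\dim F_l$.

\begin{lemma}\label{lem:flag}
Let $G$ and $H$ be realizations on $\R^n$ and $a,b\in\R$. Then $\br x_G^a\asymp\br x_H^b$ on $\R^n$ if and only if either $a=b=0$, or $a=b$ and the flags coincide.
\end{lemma}

\begin{proof}
If $x\in F_l\setminus F_{l+1}$, then $\br{tx}\asymp t^{1/l}$ as $t\to\infty$ by \eqref{eq:norm}. Taking $x\notin F_2(G)\cup F_2(H)$ shows that $a=b$ is necessary. If $a\neq0$, then taking arbitrary $x\neq0$ shows that the flags coincide. Conversely, $|x_k|^{1/l}\leq1+|x_k|^{1/k}$ for $k\leq l$. Hence $\br x\asymp1+\sum_{l\leq m}\operatorname{dist}(x,F_{l+1})^{1/l}$, where the distance is Euclidean. This expression depends only on the flag.
\end{proof}

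\subsection{Affine Realizations}

Let $\mathfrak g=V_1\oplus\dots\oplus V_m$ be a stratified Lie algebra on $\R^n$. The Baker--Campbell--Hausdorff product $*$ gives the \textit{exponential realization}, which is the one used in \cite{Berge}. Let $\delta$ be the derivation that acts on $V_l$ as multiplication by $l$, and put
\[\Theta(x):=\delta^{-1}\sum_{k\geq0}\frac{(\ad x)^k}{(k+1)!}\,\delta x.\]
The fact that an invertible derivation produces an affine structure is classical and goes back to Scheuneman; see \cite{Scheuneman, Burde}. We include a proof of the form we need.

\begin{proposition}\label{prop:affine}
The map $\Theta$ is a bijection, and $x\bullet y:=\Theta(\Theta^{-1}x*\Theta^{-1}y)$ defines an affine realization with layers $V_1,\dots,V_m$. If $m\leq2$, then $\Theta$ is the identity. If $m\geq3$, then the exponential realization is not affine.
\end{proposition}

\begin{proof}
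The map $\Theta$ commutes with the dilations, its differential at $0$ is the identity, and $\Theta(x)_l-x_l$ is a polynomial in $x_1,\dots,x_{l-1}$. Hence $\Theta$ has a polynomial inverse and $\bullet$ defines a realization. By the formula for the differential of the exponential map, $\delta\Theta(x)$ is the derivative of $r\mapsto D_rx*x^{-1}$ at $r=1$. Differentiating
\[D_r(x*y)*(x*y)^{-1}=(D_rx*x^{-1})*x*(D_ry*y^{-1})*x^{-1}\]
gives $\delta\Theta(x*y)=\delta\Theta(x)+e^{\ad x}\delta\Theta(y)$. Therefore
\[x\bullet y=x+\delta^{-1}e^{\ad\Theta^{-1}(x)}\delta y,\]
which is affine in $y$. If $m\leq2$, then $[x,\delta x]=[x_1,x_1]=0$, so $\Theta(x)=x$.

The part of $x*y$ that is linear in $x$ and quadratic in $y$ is $\frac1{12}[y,[y,x]]$. If the exponential realization is affine, this vanishes identically. Then $[u,[v,w]]$ is alternating in $u,v,w$, and the Jacobi identity reads $3[u,[v,w]]=0$. Hence $m\leq2$.
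\end{proof}

We call $(\R^n,\bullet)$ the \textit{canonical affine realization}.

\section{Generalized $\alpha$-Coverings}\label{sec:coverings}

\subsection{Definition and Local Structure}

Fix a realization $G$ and $0\leq\alpha\leq1$, and put
\[U_r(x):=U_r^{G,\alpha}(x):=B(x,r\br x^\alpha).\]
We will often \textit{recenter} these balls: if $\br y\asymp\br x$ and $d(x,y)\lesssim\br x^\alpha$, then $U_r(y)\subset U_R(x)$, where $R$ depends only on $r$ and the implied constants.

\begin{definition}
A \textit{generalized $\alpha$-covering} for $G$ is a covering $\mathcal P=(P_i)_{i\in I}$ of $\R^n$ by open connected sets, each of which meets a uniformly bounded number of the others, for which there are points $c_i$ and a constant $C$ with
\[U_{1/C}(c_i)\subset P_i\subset U_C(c_i),\qquad C^{-1}\br{c_i}\leq\br x\leq C\br{c_i}\quad\text{for }x\in P_i.\]
An \textit{$\alpha$-partition} for $G$ is such a covering together with non-negative functions $\Psi=(\psi_i)_{i\in I}$ such that $\psi_i\in C_c^\infty(P_i)$ and $\sum_i\psi_i=1$.
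\end{definition}

In \cite[Definition 3.1]{Berge} one asks instead that $|P_i|\asymp\br x^{\alpha Q}$ for $x\in P_i$ and that the inner and outer radii of $P_i$ are comparable. This is the same notion, since both radii are then comparable to $|P_i|^{1/Q}$. For $\alpha=0$, the relation $\br x\asymp\br{c_i}$ follows from the triangle inequality.

\begin{lemma}\label{lem:local}
Let $\mathcal P$ be a generalized $\alpha$-covering.
\begin{enumerate}[label=(\alph*)]
\item Let $r>0$, with $r\leq1/2$ if $\alpha=1$, and put $I_r(x):=\{i\mid P_i\cap U_r(x)\neq\emptyset\}$. There is an $R$ such that, uniformly in $x$, we have $\#I_r(x)\lesssim1$, and $\br{c_i}\asymp\br x$ and $P_i\subset U_R(x)$ for $i\in I_r(x)$.
\item If a connected set $A$ is covered by at most $L$ of the sets $P_i$, then $\br y\asymp\br x$ and $d(x,y)\lesssim\br x^\alpha$ for $x,y\in A$, with constants depending only on $L$ and $\mathcal P$.
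\end{enumerate}
\end{lemma}

\begin{proof}
If $y\in U_r(x)$, then $|\br y-\br x|<r\br x^\alpha$. This is at most $\br x/2$ for all $x$ outside a bounded set, so $\br y\asymp\br x$. For $i\in I_r(x)$ we get $\br{c_i}\asymp\br x$. Hence $P_i\subset U_R(x)$ for a fixed $R$, and $|P_i|\gtrsim|U_R(x)|$. Since the $P_i$ have bounded overlap, $\#I_r(x)\lesssim1$.

In (b), connectedness gives a chain of at most $L$ sets $P_i$ from $x$ to $y$ in which consecutive sets intersect. Along the chain we have $\br{c_i}\asymp\br x$, so each set has diameter $\lesssim\br x^\alpha$.
\end{proof}

\subsection{Stable Partitions and BAPUs}

\begin{definition}
An $\alpha$-partition is a \textit{BAPU} if $\sup_i\|\mathcal F^{-1}\psi_i\|_1<\infty$. It is \textit{$p$-stable}, where $0<p\leq\infty$, if for every $R$ there is a constant $C_R$ such that
\[\|T_{\psi_i}f\|_p\leq C_R\|f\|_p\qquad\text{whenever }i\in I\text{ and }\spec f\subset U_R(c_i).\]
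\end{definition}

A BAPU is $p$-stable for all $p\geq1$ by Young's inequality. Every $\alpha$-partition is $2$-stable by Plancherel's theorem. The next construction follows the usual scheme for balls of slowly varying radius \cite{Feichtinger, BN}.

\begin{proposition}\label{prop:existence}
Every realization has an $\alpha$-partition. If $G$ is affine or $\alpha=1$, there is one that is a BAPU and is $p$-stable for all $0<p\leq\infty$.
\end{proposition}

\begin{proof}
The function $h(x):=\br x^\alpha$ is $1$-Lipschitz for $d$. Choose a maximal family $(c_i)$ for which the balls $U_{1/10}(c_i)$ are disjoint, and put $h_i:=h(c_i)$. For every $x$ there is an $i$ with
\[d(x,c_i)<\tfrac1{10}(h(x)+h_i)\leq\tfrac1{10}(2h_i+d(x,c_i)).\]
Hence the balls $U_{1/4}(c_i)$ cover $\R^n$. Let $P_i:=U_{1/2}(c_i)$. On $P_i$ we have $\br x\asymp\br{c_i}$ and $h_i/2\leq h\leq3h_i/2$. If $P_j$ meets $P_i$, then $1/3\leq h_j/h_i\leq3$ and $U_{1/10}(c_j)\subset U_3(c_i)$. Comparing measures bounds the number of such $j$. Thus $(P_i)$ is a generalized $\alpha$-covering.

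Choose a non-negative $\varphi\in C_c^\infty(B(0,1/2))$ that equals one on $B(0,1/4)$, and put
\[A_i(y):=c_i*D_{h_i}y,\qquad\psi_i:=\frac{\varphi\circ A_i^{-1}}{\sum_j\varphi\circ A_j^{-1}}.\]
This is an $\alpha$-partition, and the denominator is at least one. When $P_j$ meets $P_i$, the polynomial map
\[A_j^{-1}A_i(y)=D_{1/h_j}(c_j^{-1}*c_i)*D_{h_i/h_j}y\]
has uniformly bounded degree and coefficients. Hence the functions $\psi_i\circ A_i$ form a bounded subset of $C_c^\infty(\R^n)$.

Suppose that $G$ is affine. Then $A_i$ is an affine map that takes $B(0,R)$ onto $U_R(c_i)$. An affine change of the frequency variable preserves both $\|\mathcal F^{-1}\psi\|_1$ and the ratio $\|T_\psi f\|_p/\|f\|_p$. Hence $\Psi$ is a BAPU, and it is $p$-stable by \eqref{eq:conv}.

If $\alpha=1$, then $A_i^{-1}D_{h_i}$ is the left translation by $(D_{1/h_i}c_i)^{-1}$, an element of norm at most one. Thus the functions $\psi_i\circ D_{h_i}$ are bounded in $C_c^\infty(\R^n)$, and $U_R(c_i)\subset D_{h_i}B(0,R+1)$. The same argument applies with the linear map $D_{h_i}$ in place of $A_i$.
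\end{proof}

\section{Generalized $\alpha$-Modulation Spaces}\label{sec:spaces}

At first we keep the partition in the notation.

\begin{definition}
Let $\Psi$ be an $\alpha$-partition for a realization $G$, let $0<p,q\leq\infty$, and let $s\in\R$. The space $M_{p,q}^{s,\alpha}(G;\Psi)$ consists of the $f\in Z'$ for which the quasi-norm
\[\big\|\big(\br{c_i}^s\|T_{\psi_i}f\|_p\big)_{i\in I}\big\|_{\ell^q}\]
is finite.
\end{definition}

Equality of two such spaces always includes equivalence of the quasi-norms. All of them contain $Z$, since the covering is locally finite by Lemma \ref{lem:local}. Since $\sum_i\psi_i^2\asymp1$, Plancherel's theorem gives
\begin{equation}\label{eq:hilbert}
M_{2,2}^{s,\alpha}(G;\Psi)=\mathcal F^{-1}L^2\big(\R^n,\br x^{2s}\,dx\big).
\end{equation}

\begin{lemma}\label{lem:compare}
Let $G$ and $H$ be realizations with the same flag. Suppose that for every $r$ there is an $R$ such that $U_r^{G,\alpha}(x)\subset U_R^{H,\alpha}(x)$ and $U_r^{H,\alpha}(x)\subset U_R^{G,\alpha}(x)$ for all $x$. If $\Psi$ and $\Psi'$ are $p$-stable $\alpha$-partitions for $G$ and $H$, then $M_{p,q}^{s,\alpha}(G;\Psi)=M_{p,q}^{s,\alpha}(H;\Psi')$.
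\end{lemma}

\begin{proof}
We use primes for the data belonging to $\Psi'$, and write $i\sim j$ if $P_i$ meets $P'_j$. In that case $\br{c_i}_G\asymp\br{c'_j}_H$ by Lemma \ref{lem:flag}. Applying the hypothesis at a common point and recentering, we get $P_i\subset U_R^{H,\alpha}(c'_j)$ for a fixed $R$. These two sets have comparable measures, so each $j$ is related to boundedly many $i$. By symmetry, each $i$ is related to boundedly many $j$. Stability gives
\[\|T_{\psi'_j}f\|_p=\Big\|\sum_{i\sim j}T_{\psi'_j}T_{\psi_i}f\Big\|_p\lesssim\sum_{i\sim j}\|T_{\psi_i}f\|_p.\]
Taking weighted $\ell^q$ quasi-norms gives one inclusion, and the other is symmetric.
\end{proof}

With $G=H$ we see that all $p$-stable partitions, and all homogeneous norms, give the same space. We denote it by $M_{p,q}^{s,\alpha}(G)$. Propositions \ref{prop:affine} and \ref{prop:existence} now answer the first question.

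\begin{corollary}\label{cor:defined}
The space $M_{p,q}^{s,\alpha}(G)$ is defined whenever $G$ is affine, or $\alpha=1$, or $p=2$. In particular, the canonical affine realization attaches a full scale of spaces to every stratified Lie group. For rational groups of step at most two and $p,q\geq1$, these are the spaces of \cite{Berge}.
\end{corollary}

\section{Classification of the Generalized $\alpha$-Modulation Spaces}\label{sec:uniqueness}

Throughout this section, $G$ and $H$ are arbitrary realizations on $\R^n$.

\subsection{Preliminary Results}

We first pass from the spaces to the balls. For BAPUs this can be deduced from \cite[Theorem 6.9]{Voigtlaender}, and our test functions are of the kind used there. By letting their spectra shrink to finite sets, we avoid any bound on the multipliers.

\begin{proposition}\label{prop:rigidity}
Suppose that the quasi-norms $N_1$ of $M_{p_1,q_1}^{s_1,\alpha_1}(G;\Psi)$ and $N_2$ of $M_{p_2,q_2}^{s_2,\alpha_2}(H;\Psi')$ are equivalent on $Z$. Then $p_1=p_2$, $q_1=q_2$, and $\br x_G^{s_1}\asymp\br x_H^{s_2}$. If $(p_1,q_1)\neq(2,2)$, there is an $R$ such that for all $x$
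\begin{equation}\label{eq:balls}
U_{1/2}^{H,\alpha_2}(x)\subset U_R^{G,\alpha_1}(x),\qquad U_{1/2}^{G,\alpha_1}(x)\subset U_R^{H,\alpha_2}(x).
\end{equation}
\end{proposition}

\begin{proof}
Put $w(x):=\br x_G^{s_1}$ and $w'(x):=\br x_H^{s_2}$, and fix $\chi\in Z$ with $\chi(0)\neq0$. Given a finite set $E\subset\R^n$, signs $\sigma_x$, and points $z_x\in\R^n$, let
\[f_\eps(z):=\sum_{x\in E}\frac{\sigma_x}{w(x)}e^{2\pi ix\cdot z}\chi(\eps z-z_x),\qquad0<\eps\leq1.\]
For smooth $\psi$ we have $\psi(x+\eps\,\cdot)\hat\chi\to\psi(x)\hat\chi$ in $C_c^\infty(\R^n)$ as $\eps\to0$. Hence
\begin{equation}\label{eq:freeze}
(T_\psi f_\eps)(z/\eps)=\sum_{x\in E}\sigma_x\frac{\psi(x)}{w(x)}e^{2\pi ix\cdot z/\eps}\chi(z-z_x)+o(1),
\end{equation}
where the error tends to zero in every $L^p$. For fixed $E$, only finitely many members of $\Psi$ and $\Psi'$ meet the spectra of the $f_\eps$. All implied constants below are independent of $E$, $\sigma_x$, and $z_x$.

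Call $E$ \textit{$\mathcal P$-scattered} if no $P_i$ contains two of its points. For such $E$ and $\psi=\psi_i$, the sum in \eqref{eq:freeze} has at most one non-zero term. At each point, boundedly many $\psi_i$ are non-zero and they add up to one. Therefore
\begin{equation}\label{eq:scattered}
\lim_{\eps\to0}\eps^{n/p_1}N_1(f_\eps)=\|\chi\|_{p_1}\Big\|\Big(\frac{w(c_i)\psi_i(x)}{w(x)}\Big)_{i\in I,\,x\in E}\Big\|_{\ell^{q_1}}\asymp(\#E)^{1/q_1}.
\end{equation}
For $E=\{x\}$, the same computation gives $\lim\eps^{n/p_2}N_2(f_\eps)\asymp w'(x)/w(x)$. Thus $p_1=p_2=:p$ and $w\asymp w'$. Both coverings are locally finite and consist of bounded sets, so there are arbitrarily large sets that are scattered for both. Hence \eqref{eq:scattered} and its analogue for $N_2$ give $q_1=q_2=:q$.

Now let $E$ be a $\mathcal P$-scattered subset of a single $P'_j$, and put $L:=\#E$. The non-negative numbers $\lambda_{k,x}:=w'(c'_k)\psi'_k(x)/w(x)$, $x\in E$, vanish unless $P'_k$ is one of the boundedly many sets that meet $P'_j$. They satisfy $\sum_k\lambda_{k,x}\asymp1$. Consequently
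\[\sum_k\|(\lambda_{k,x})_{x\in E}\|_{\ell^r}\asymp L^{1/r}\qquad\text{for each }0<r\leq\infty.\]
By \eqref{eq:freeze} and \eqref{eq:scattered}, we have for all sufficiently small $\eps$ that
\[L^{1/q}\asymp\sum_k\Big\|\sum_{x\in E}\sigma_x\lambda_{k,x}e^{2\pi ix\cdot z/\eps}\chi(z-z_x)\Big\|_{L^p(dz)}.\]
We evaluate the right side in three ways.
\begin{itemize}
\item If the $z_x$ are far enough apart, the $k$-th term is comparable to $\|(\lambda_{k,x})_x\|_{\ell^p}$, uniformly in $\eps$. Hence $L^{1/q}\asymp L^{1/p}$.
\item If $p<\infty$, take all $z_x=0$ and average the $p$-th powers over the signs. Khintchine's inequality gives $L^{1/q}\asymp L^{1/2}$.
\item If $p=\infty$, take all $z_x=0$ and $\sigma_x=1$. Evaluation at $z=0$ shows that the $k$-th term is comparable to $\sum_x\lambda_{k,x}$. Hence $L^{1/q}\asymp L$.
\end{itemize}
Unless $p=q=2$, these relations bound $L$ independently of $j$.

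Choose a maximal $\mathcal P$-scattered subset $E$ of $P'_j$. Every point of $P'_j$ lies in some $P_i$ that meets $E$, so $P'_j$ is covered by boundedly many $P_i$. By Lemma \ref{lem:local}(a), so is the connected set $U_{1/2}^{H,\alpha_2}(x)$. Lemma \ref{lem:local}(b) gives the first inclusion in \eqref{eq:balls}, and the second is symmetric.
\end{proof}

It remains to decide when the balls are comparable. Define the polynomial map $\Delta=\Delta_{G,H}$ by
\[x*_Gy=x*_H\Delta(x,y).\]
It satisfies $\Delta(0,y)=y$ and $\Delta(x,0)=0$. Using the layers and dilations of $G$, we decompose it uniquely as $\Delta=\sum_{l,a,b}\Delta_{a,b}^l$, where $\Delta_{a,b}^l$ takes values in $V_l$ and
\[\Delta_{a,b}^l(D_\lambda x,D_\mu y)=\lambda^a\mu^b\Delta_{a,b}^l(x,y).\]

\begin{definition}\label{def:index}
If $G$ and $H$ have the same flag, their \textit{critical index} is
\[\gamma(G,H):=\max\Big\{\frac a{l-b}\ \Big|\ a\geq1,\ \Delta_{a,b}^l\neq0\Big\},\qquad\max\emptyset:=0.\]
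\end{definition}

The proof of Proposition \ref{prop:index} shows that $a+b\leq l$ for all non-zero components, so this is a rational number in $[0,1]$. We need a standard fact about polynomials.

\begin{lemma}\label{lem:poly}
Consider a family of polynomials on $\R^n$ of bounded degree. Suppose that each is bounded by one in modulus on some subset of a fixed ball $\Omega$ of measure at least $\eps>0$. Then their coefficients are uniformly bounded.
\end{lemma}

\begin{proof}
Otherwise, after dividing by the largest coefficient, a sequence of them converges uniformly on $\Omega$ to a non-zero polynomial $P$. For every $t>0$ we then have $|\{y\in\Omega\mid|P(y)|\leq t\}|\geq\eps$. Thus $P$ vanishes on a set of positive measure, which is impossible.
\end{proof}

\begin{proposition}\label{prop:index}
Let $G$ and $H$ have the same flag, and put $\gamma:=\gamma(G,H)$.
\begin{enumerate}[label=(\alph*)]
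\item Let $0\leq\alpha\leq1$ and $r>0$. There is an $R$ with $U_r^{G,\alpha}(x)\subset U_R^{H,\alpha}(x)$ for all $x$ if and only if $\alpha\geq\gamma$.
\item We have $\gamma(H,G)=\gamma(G,H)$.
\item We have $\gamma=0$ if and only if $*_G=*_H$. In step at most two, $\gamma\in\{0,1\}$.
\item If $\gamma<1$, then there is a linear map of $\R^n$ that is a group isomorphism from $G$ onto $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Symbols without a subscript refer to $G$. Recall that $\br x_H\asymp\br x\geq1$ by Lemma \ref{lem:flag}.

(a) The point $x*_Gy$ lies in $U_R^{H,\alpha}(x)$ exactly when $\|\Delta(x,y)\|_H<R\br x_H^\alpha$. Hence the inclusion holds for some $R$ if and only if $\br{\Delta(x,y)}\lesssim\br x^\alpha$ whenever $\|y\|<r\br x^\alpha$. By \eqref{eq:norm}, this means that
\begin{equation}\label{eq:growth}
\Big|\sum_{a,b}\Delta_{a,b}^l(x,y)\Big|\lesssim\br x^{\alpha l}\qquad\text{for all }l,\text{ whenever }\|y\|<r\br x^\alpha.
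\end{equation}
We claim that \eqref{eq:growth} is equivalent to
\begin{equation}\label{eq:degrees}
a+\alpha b\leq\alpha l\qquad\text{whenever }\Delta_{a,b}^l\neq0.
\end{equation}
Since $|\Delta_{a,b}^l(x,y)|\lesssim\|x\|^a\|y\|^b$, condition \eqref{eq:degrees} implies \eqref{eq:growth}. Conversely, apply \eqref{eq:growth} to $(D_\lambda x,D_{\lambda^\alpha}y)$, where $\lambda\geq1$, $1<\|x\|<2$, and $\|y\|<r$. It shows that the polynomials $\sum_{a,b}\lambda^{a+\alpha b-\alpha l}\Delta_{a,b}^l$ are bounded on a fixed open set, uniformly in $\lambda\geq1$. The non-zero $\Delta_{a,b}^l$ are linearly independent on that set, so their coefficients $\lambda^{a+\alpha b-\alpha l}$ are bounded. This is \eqref{eq:degrees}.

The triangle inequalities in the two groups give
\[\br{\Delta(x,y)}_H\leq\br x_H+\br{x*_Gy}_H\lesssim\br x+\br y.\]
Thus \eqref{eq:growth} always holds for $\alpha=1$, and so $a+b\leq l$ for all non-zero components. For general $\alpha$, the inequality in \eqref{eq:degrees} is therefore automatic if $a=0$, and it says that $\alpha\geq a/(l-b)$ if $a\geq1$.

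(b) Take $\alpha=\gamma$ and $\rho:=\br x^\alpha$, and consider the measure-preserving bijections
\[\Phi_x(y):=D_{1/\rho}\Delta_{G,H}(x,D_\rho y),\qquad\Phi_x^{-1}(y)=D_{1/\rho}\Delta_{H,G}(x,D_\rho y).\]
They are polynomials in $y$ of bounded degree. By \eqref{eq:growth}, the sets $\Phi_x(B(0,1))$ lie in a fixed ball. They have measure $|B(0,1)|$, and $\Phi_x^{-1}$ is uniformly bounded on them. By Lemma \ref{lem:poly}, the maps $\Phi_x^{-1}$ are uniformly bounded on every bounded set. If $\|y\|_H<\br x_H^\alpha$, then $\|D_{1/\rho}y\|\lesssim1$, and so $\|\Delta_{H,G}(x,y)\|\lesssim\rho$. This says that $U_1^{H,\alpha}(x)\subset U_R^{G,\alpha}(x)$ for some $R$. Part (a) gives $\gamma(H,G)\leq\gamma(G,H)$, and equality follows by symmetry.

(c) We have $\gamma=0$ if and only if $\Delta$ does not depend on $x$, that is, $\Delta(x,y)=y$. Since $\Delta(x,0)=0$, all non-zero components have $b\geq1$. In step at most two, $a\geq1$ then forces $a=l-b=1$.

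(d) If $\gamma<1$, then $a+b<l$ for all non-zero components with $a\geq1$. Hence $D_{1/\lambda}\Delta(D_\lambda x,D_\lambda y)\to y$ as $\lambda\to\infty$. Since $V_l\subset F_l(H)$, the linear maps $S_\lambda:=D_{1/\lambda}^HD_\lambda$ converge to a linear map $S$. It is invertible because $\det S_\lambda=1$. Letting $\lambda\to\infty$ in the identity
\[S_\lambda(x*_Gy)=S_\lambda x*_HS_\lambda D_{1/\lambda}\Delta(D_\lambda x,D_\lambda y)\]
gives $S(x*_Gy)=Sx*_HSy$.
\end{proof}

\begin{example}\label{ex:steptwo}
For $\lambda\in\R$, let $G_\lambda$ be the exponential realization on $\R^5$ with non-trivial brackets $[e_1,e_2]=e_5$ and $[e_3,e_4]=\lambda e_5$. These affine realizations have the same flag, and $\gamma(G_\lambda,G_\mu)=1$ for $\lambda\neq\mu$. Thus for $\alpha<1$ the coverings are not determined by $\alpha$ and the dimensions of the layers, in contrast to the remark at the end of \cite[Section 3.2]{Berge}.
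\end{example}

\begin{example}\label{ex:rational}
Let $m\geq3$, and let $N$ be the shift on $\R^m$ with $Ne_j=e_{j+1}$ for $j<m$ and $Ne_m=0$. The law
\[(t,v)*_G(t',v'):=(t+t',v+e^{tN}v')\]
on $\R\times\R^m$ is an affine realization of step $m$, in which $t$ has degree one and $e_j$ has degree $j$. Fix $2\leq k\leq m-1$, and let $H$ be the image of $G$ under the linear map $(t,v)\mapsto(t,v-v_1e_k)$. Then $H$ is affine and has the same flag. Direct computation gives
\begin{align*}
(t,v)*_H(t',v')&=\big(t+t',\,v+e^{tN}v'+v'_1(e^{tN}-1)e_k\big),\\
\Delta\big((t,v),(t',v')\big)&=\big(t',\,v'+v'_1(e^{-tN}-1)e_k\big).
\end{align*}
The non-zero components with $a\geq1$ are those with $b=1$, $l=k+a$, and $a\leq m-k$. Hence
\[\gamma(G,H)=\frac{m-k}{m-1}.\]
Every rational number in $(0,1)$ arises in this way. For the Engel group ($m=3$) the value is $1/2$.
\end{example}

\subsection{Main Result}

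The next theorem, together with Proposition \ref{prop:index} and the two examples, contains the Main Theorem.

\begin{theorem}\label{thm:main}
Let $G$ and $H$ be realizations on $\R^n$ of stratified Lie groups. Let $\Psi$ be an $\alpha_1$-partition for $G$ and $\Psi'$ an $\alpha_2$-partition for $H$. Let $0<p_1,p_2,q_1,q_2\leq\infty$ and $s_1,s_2\in\R$. If
\begin{equation}\label{eq:equal}
M_{p_1,q_1}^{s_1,\alpha_1}(G;\Psi)=M_{p_2,q_2}^{s_2,\alpha_2}(H;\Psi'),
\end{equation}
then $(p_1,q_1,s_1)=(p_2,q_2,s_2)=:(p,q,s)$ and one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $(p,q)=(2,2)$ and $s=0$;
\item $(p,q)=(2,2)$, $s\neq0$, and the flags coincide;
\item $(p,q)\neq(2,2)$, the flags coincide, and $\alpha_1=\alpha_2\geq\gamma(G,H)$.
\end{enumerate}
Conversely, these conditions imply \eqref{eq:equal} whenever $\Psi$ and $\Psi'$ are $p$-stable.
\end{theorem}

\begin{proof}
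We begin with the converse. In cases (a) and (b) it follows from \eqref{eq:hilbert} and Lemma \ref{lem:flag}. In case (c), parts (a) and (b) of Proposition \ref{prop:index} verify the hypothesis of Lemma \ref{lem:compare}.

Now assume \eqref{eq:equal}. By Proposition \ref{prop:rigidity} and Lemma \ref{lem:flag}, we have $(p_1,q_1,s_1)=(p_2,q_2,s_2)$, and the flags coincide if $s\neq0$. This settles the case $(p,q)=(2,2)$. In the remaining case we have \eqref{eq:balls}, and taking measures gives
\[\br x_G^{\alpha_1Q_G}\asymp\br x_H^{\alpha_2Q_H}.\]
Suppose that $\alpha_1$ and $\alpha_2$ are not both zero. Lemma \ref{lem:flag} shows that $\alpha_1Q_G=\alpha_2Q_H$ and that the flags coincide. Then $Q_G=Q_H$, so $\alpha_1=\alpha_2$. Proposition \ref{prop:index}(a) gives $\alpha_1\geq\gamma(G,H)$.

Finally, suppose that $\alpha_1=\alpha_2=0$. For $\|y\|_G<1/2$, the polynomial $x\mapsto\Delta(x,y)$ is bounded by \eqref{eq:balls}. It is therefore constant, with value $\Delta(0,y)=y$. Since $\Delta$ is a polynomial, $\Delta(x,y)=y$ for all $x$ and $y$. Thus the group laws are identical, the flags coincide, and $\gamma(G,H)=0$.
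\end{proof}

A realization has the flag of $(\R^n,+)$ exactly when it has step one, and then its law is addition by \eqref{eq:triangular}. We obtain Berge's theorem with no condition on the step or the structure constants.

\begin{corollary}
Let $G$ be any realization of a non-abelian stratified Lie group and let $\Psi$ be any $\alpha$-partition. Then $M_{p,q}^{s,\alpha}(G;\Psi)$ is a Euclidean $\alpha'$-modulation space for some $\alpha'$ if and only if $(p,q,s)=(2,2,0)$.
\end{corollary}

We can also remove the dependence on the choice of basis.

\begin{corollary}\label{cor:abstract}
Let $G$ and $H$ be stratified Lie groups of dimension $n$ in their canonical affine realizations. Fix $s$, $\alpha$, and $(p,q)\neq(2,2)$. Some linear change of variables maps $M_{p,q}^{s,\alpha}(G)$ isomorphically onto $M_{p,q}^{s,\alpha}(H)$ if and only if
\begin{itemize}
\item $G$ and $H$ are isomorphic Lie groups, when $\alpha<1$;
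\item corresponding layers of $G$ and $H$ have the same dimension, when $\alpha=1$.
\end{itemize}
\end{corollary}

\begin{proof}
For $S\in GL(n,\R)$, let $SG$ be the affine realization obtained by transporting the law and the layers by $S$. The map $f\mapsto f\circ S^T$ is an isomorphism from $M_{p,q}^{s,\alpha}(G)$ onto $M_{p,q}^{s,\alpha}(SG)$. By Theorem \ref{thm:main}, we must decide whether some $SG$ has the flag of $H$ and satisfies $\gamma(SG,H)\leq\alpha$. For $\alpha=1$ only the flags matter, and these can be matched exactly when the dimensions agree. For $\alpha<1$, necessity follows from Proposition \ref{prop:index}(d). Conversely, an isomorphism of the Lie algebras induces isomorphisms between the quotients $F_l/F_{l+1}\simeq V_l$. Together these form a Lie algebra isomorphism $S$ that respects the layers. It intertwines the constructions in Proposition \ref{prop:affine}, so $SG=H$.
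\end{proof}

\section{The Obstruction in Non-Affine Realizations}\label{sec:obstruction}

\subsection{Preliminary Results}

The first lemma finds long segments in many coplanar directions inside one small ball of the group.

\begin{lemma}\label{lem:segments}
Suppose that the realization $G$ is not affine. Then there is a non-constant polynomial curve $\zeta:\R\to\R^n$ with $\zeta(0)=0$ and the following property. For all $M,\eps>0$ there are $x,v,w\in\R^n$ and points $\xi_a\in\R^n$, $|a|\leq M$, such that
\[\big|x^{-1}*\big(\xi_a+\eta(v+aw)+\tau w\big)-\zeta(\tau)\big|<\eps\qquad\text{whenever }|a|,|\eta|,|\tau|\leq M.\]
\end{lemma}

\begin{proof}
Let $J_x(y)$ be the differential of $y\mapsto x*y$. The left translation by $x$ pulls the constant vector field $v$ back to
\[Y_{x,v}(y):=J_x(y)^{-1}v.\]
By \eqref{eq:triangular}, the matrix $J_x(y)$ is block triangular and unipotent, and the $V_l$-component of $Y_{x,v}(y)$ is a polynomial of bounded degree in $y_1,\dots,y_{l-1}$. Let $\mathfrak n$ be the finite-dimensional space of all vector fields of this form, with some inner product. The flow of $Y\in\mathfrak n$ is found by integrating one layer at a time. Hence it is complete, and its time-one map $e^Yy$ is a polynomial in $(Y,y)$. In particular,
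\begin{equation}\label{eq:flow}
e^{Y_{x,v}}y=x^{-1}*\big((x*y)+v\big).
\end{equation}
The $n$-dimensional subspaces $\mathfrak a_x:=\{Y_{x,v}\mid v\in\R^n\}$ of $\mathfrak n$ have two properties:
\begin{enumerate}[label=(\roman*)]
\item $e^{Y+Y'}=e^Y\circ e^{Y'}$ for any two elements, by \eqref{eq:flow};
\item $\det(Y_1(y),\dots,Y_n(y))$ is independent of $y$ for any $n$ elements, since $\det J_x(y)=1$.
\end{enumerate}
Both properties pass to limits in the Grassmannian of $\mathfrak n$.

\textit{A degenerate limit.} For $v_0\in\R^n$, consider the polynomial map $x\mapsto\widetilde Y_x:=Y_{x,J_x(0)v_0}$. We have $\widetilde Y_x(0)=v_0$, and $\widetilde Y_0$ is the constant field $v_0$. If this map were constant for every $v_0$, then $J_x(y)=J_x(0)$ for all $x$ and $y$, and $G$ would be affine. Thus for some $v_0$ there are points $x_k$ with $|\widetilde Y_{x_k}|\to\infty$. After passing to a subsequence, $\mathfrak a_{x_k}$ converges to an $n$-dimensional subspace $\mathfrak b$, and $\widetilde Y_{x_k}/|\widetilde Y_{x_k}|$ converges to a non-zero element of $\mathfrak b$ that vanishes at $y=0$. The determinant of a basis of $\mathfrak b$ vanishes at $0$, and by (ii) it vanishes everywhere. Hence
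\[\mathfrak b_y:=\{Y\in\mathfrak b\mid Y(y)=0\}\neq\{0\}\qquad\text{for every }y.\]

\textit{Choice of two vector fields.} Take an open Euclidean ball on which $\dim\mathfrak b_y$ is minimal. On this ball the orthogonal projection $\Pi(y)$ of $\mathfrak b$ onto $\mathfrak b_y$ is smooth. It is not constant, since a non-zero polynomial field cannot vanish on an open set. Choose $y_0$ in the ball and $u\in\R^n$ such that $\Pi':=\frac d{dt}\Pi(y_0+tu)|_{t=0}\neq0$, and write $\Pi:=\Pi(y_0)$. Differentiating $\Pi(y)^2=\Pi(y)$ gives $\Pi'=\Pi'\Pi+\Pi\Pi'$. Hence $\Pi\Pi'\Pi=0$. The two summands are adjoint to each other, so $\Pi'\Pi\neq0$. Thus there is a $Y\in\mathfrak b_{y_0}$ for which $W:=\Pi'Y$ is non-zero and orthogonal to $\mathfrak b_{y_0}$. In particular, $W(y_0)\neq0$, and
\[\zeta(\tau):=y_0^{-1}*e^{\tau W}y_0\]
is a non-constant polynomial curve with $\zeta(0)=0$.

\textit{Approximation.} The field $Y_t:=\Pi(y_0+tu)Y=Y+tW+O(t^2)$ vanishes at $y_0+tu$. Uniformly for $|a|,|\eta|,|\tau|\leq M$, we have in $\mathfrak b$ that
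\[\eta(Y/t+aW)+\tau W=\big(\tau W+O(t)\big)+\eta Y_{ta}/t.\]
The flow of the last term fixes $y_0+tau$. By (i), as $t\to0$,
\[e^{\eta(Y/t+aW)+\tau W}(y_0+tau)=e^{\tau W+O(t)}(y_0+tau)\longrightarrow e^{\tau W}y_0\]
uniformly. Fix $t>0$ so small that the left side, multiplied on the left by $y_0^{-1}$, is within $\eps/2$ of $\zeta(\tau)$. Since $\mathfrak a_{x_k}\to\mathfrak b$, there are $v_k$ and $w_k$ with $Y_{x_k,v_k}\to Y/t$ and $Y_{x_k,w_k}\to W$. By \eqref{eq:flow},
\[x_k^{-1}*\big(x_k*(y_0+tau)+\eta(v_k+aw_k)+\tau w_k\big)\longrightarrow e^{\eta(Y/t+aW)+\tau W}(y_0+tau)\]
uniformly as $k\to\infty$. For large $k$, take $x:=x_k*y_0$, $\xi_a:=x_k*(y_0+tau)$, $v:=v_k$, and $w:=w_k$.
\end{proof}

Next we need a family of lines of Besicovitch type. For a finite family of affine functions $\ell_j:\R\to\R$ and $r>0$, put
\[\nu_k(t):=\#\{j\mid k\leq\ell_j(t)<k+1\},\qquad\Gamma_r(t):=\sum_{k\in\mathbb Z}\nu_k(t)^r.\]
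The construction below is a variant of the one in Keich \cite{Keich}. We use a ratio slightly smaller than $1/2$, so that the lines separate on both sides of the region where they are compressed.

\begin{lemma}\label{lem:besicovitch}
Let $0<r<\infty$ with $r\neq1$, and let $\omega\geq0$ be continuous and rapidly decreasing on $\R$ with $\omega(0)>0$. For every $\beta>0$ there is a non-empty finite family of affine functions with
\[\int_{|t|\geq\beta}\Gamma_r\,\omega\,dt\leq\beta\int_\R\Gamma_r\,\omega\,dt.\]
\end{lemma}

\begin{proof}
Let $N$ be a large integer and put $L:=2^N$, $\theta:=\frac12(1+3/N)^{-1}$, and $t_i:=-1+3i/N$. For $j=(j_1,\dots,j_N)\in\{0,1\}^N$ define
\[\lambda_j(t):=\sum_{i=1}^Nj_ib_i(t),\qquad b_i(t):=L\theta^i(t-t_i).\]
We claim that
\begin{enumerate}[label=(\Alph*)]
\item if $|t|\geq3$, then $|\lambda_j(t)-\lambda_{j'}(t)|\geq|t|/100$ for $j\neq j'$;
\item if $|t|\leq1$, then the points $\lambda_j(t)$ can be covered by at most $\eps_NL$ intervals of length one, where $\eps_N:=6/N+2^{-N/3}$.
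\end{enumerate}
For $|t|\geq3$ we have $|t-t_i|\geq|t|/3\geq1$. Hence $|t-t_{i+1}|\leq(1+3/N)|t-t_i|$ and $|b_{i+1}(t)|\leq|b_i(t)|/2$. If $j$ and $j'$ first differ in position $i$, then
\[|\lambda_j(t)-\lambda_{j'}(t)|\geq|b_i(t)|-\sum_{i'>i}|b_{i'}(t)|\geq|b_N(t)|\geq\frac{|t|}{3e^3},\]
which gives (A). For $|t|\leq1$, let $i:=\lfloor N(t+1)/3\rfloor\leq2N/3$. Then $|t-t_{i+k}|\leq3k/N$ for $k\geq1$, so
\[\sum_{i'>i}|b_{i'}(t)|\leq\frac{3L2^{-i}}N\sum_{k\geq1}k2^{-k}=\frac{6L2^{-i}}N.\]
For each of the $2^i$ choices of $j_1,\dots,j_i$, the values $\lambda_j(t)$ lie in an interval of this length. This gives (B).

If $r>1$, take $\ell_j(t):=\lambda_j(3t/\beta)$. For $|t|\geq\beta$, the numbers $\nu_k(t)$ are uniformly bounded by (A), so $\Gamma_r(t)\lesssim L$. For $|t|\leq\beta/3$, at most $2\eps_NL$ of them are non-zero by (B). As their sum is $L$, H\"older's inequality gives $\Gamma_r(t)\geq(2\eps_N)^{1-r}L$.

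If $r<1$, take $\ell_j(t):=(t/\beta)\lambda_j(\beta/t)$, which extends to an affine function of $t$. For $0<|t|\leq\beta/3$, the values are $1/100$-separated by (A), so $\Gamma_r(t)\gtrsim L$. For $|t|\geq\beta$, at most $3\eps_NL|t|/\beta$ of the $\nu_k(t)$ are non-zero by (B). H\"older's inequality gives $\Gamma_r(t)\leq(3\eps_N|t|/\beta)^{1-r}L$.

In both cases, the ratio of $\int_{|t|\geq\beta}\Gamma_r\omega$ to $\int_{|t|\leq\beta/3}\Gamma_r\omega$ tends to zero as $N\to\infty$.
\end{proof}

Following Fefferman \cite{Fefferman}, we now place wave packets with random signs along these lines. This produces two functions that are close in $L^p$, although their spectra are far apart in the group.

\begin{proposition}\label{prop:angle}
Suppose that $G$ is not affine, and let $0<p\leq\infty$ with $p\neq2$. For every $R\geq1$ there is an $R'>R$ with the following property. For every $\eps>0$ there are $x\in\R^n$ and $f,g\in Z$ such that
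\[\spec f\subset B(x,1),\qquad\spec g\subset B(x,R')\setminus B(x,R),\qquad\|f-g\|_p<\eps\|f\|_p.\]
\end{proposition}

\begin{proof}
Let $\zeta$ be the curve from Lemma \ref{lem:segments}. Choose $c>0$ with $\|\zeta(\tau)\|<1$ for $|\tau|\leq c$. Since $\|\zeta(\tau)\|\to\infty$ as $\tau\to\infty$, there are $K>0$ and $R'$ with $R<\|\zeta(\tau)\|<R'$ for $|\tau-K|\leq c$. Fix a non-zero Schwartz function $\phi$ on $\R$ such that $\hat\phi\geq0$ is supported in $[-1/8,1/8]$. Then $|\phi|\gtrsim1$ on $[-1,1]$.

Let $\ell_j$ be any finite family of affine functions, with slopes $a_j$. Lemma \ref{lem:segments} provides $x$, $v$, $w$, and $\xi_{a_j}$ such that the compact sets
\[\Sigma_j:=\{\xi_{a_j}+\eta(v+a_jw)+\tau w\mid|\eta|\leq1,\ |\tau|\leq c\}\]
satisfy
\begin{equation}\label{eq:parallelograms}
\Sigma_j\subset B(x,1),\qquad\Sigma_j+Kw\subset\{y\mid R<d(x,y)<R'\}.
\end{equation}
The sets on the right are open, and $n\geq2$ since $G$ is not affine. After a small perturbation we may thus assume that $v$ and $w$ are linearly independent. Complete them to a basis $v,w,v_3,\dots,v_n$, and define
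\[f_j(z):=e^{2\pi i\xi_{a_j}\cdot z}\,\phi\big(v\cdot z+\ell_j(w\cdot z)\big)\,\phi(c\,w\cdot z)\prod_{k=3}^n\phi(v_k\cdot z).\]
Then $f_j\in Z$ and $\spec f_j\subset\Sigma_j+\sum_{k\geq3}[-1,1]v_k$. We take $v_3,\dots,v_n$ so short that \eqref{eq:parallelograms} holds with $\spec f_j$ in place of $\Sigma_j$. For every choice of signs, the functions
\[f:=\sum_j\pm f_j,\qquad g(z):=e^{2\pi iKw\cdot z}f(z)\]
have the required spectra. It remains to choose the $\ell_j$ and the signs.

Let $p<\infty$, and put $r:=p/2$ and $S(u,t):=\sum_j|\phi(u+\ell_j(t))|^2$. We have $S(u,t)\gtrsim\nu_k(t)$ for $-u\in[k,k+1)$, and $S(u,t)\lesssim\sum_k\nu_k(t)(1+|u+k|)^{-A}$ for any fixed $A$. Using subadditivity of the $r$-th power if $r<1$, and H\"older's inequality if $r>1$, we obtain
\[\int_\R S(u,t)^r\,du\asymp\Gamma_r(t).\]
Put $\omega(t):=|\phi(ct)|^p$, and let $\mathbb E$ be the average over the signs. We apply Khintchine's inequality and integrate in the coordinates $u=v\cdot z$, $t=w\cdot z$, and $v_k\cdot z$. The Jacobian cancels in the ratio, and we get
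\[\frac{\mathbb E\|f-g\|_p^p}{\mathbb E\|f\|_p^p}\asymp\frac{\int|1-e^{2\pi iKt}|^p\,\Gamma_r\,\omega\,dt}{\int\Gamma_r\,\omega\,dt},\]
with constants that depend only on $p$ and $\phi$. For the family in Lemma \ref{lem:besicovitch}, the right side is at most $(2\pi K\beta)^p+2^p\beta$. If $\beta$ is small, the left side is less than $\eps^p$. Some choice of signs then gives $\|f-g\|_p<\eps\|f\|_p$.

For $p=\infty$, take $\ell_j(t):=jt$ for $j=1,\dots,L$, with all signs positive. Then $f(0)=L\phi(0)^n$. On the other hand, $\sum_j|\phi(u+jt)|\lesssim1+1/|t|$, so
\[\|f-g\|_\infty\lesssim\sup_{t\neq0}\,\min(1,K|t|)(1+1/|t|)\leq1+K.\]
It suffices to take $L$ large.
\end{proof}

\subsection{Characterization of the Well-Defined Cases}

A \textit{regrouping} of an $\alpha$-partition $\Psi$ is obtained as follows. Divide $I$ into blocks $J$ of bounded cardinality for which $\bigcup_{i\in J}P_i$ is connected, and use these unions together with the functions $\sum_{i\in J}\psi_i$. By Lemma \ref{lem:local}(b) and recentering, a regrouping is again an $\alpha$-partition, and it is $p$-stable if $\Psi$ is.

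\begin{theorem}\label{thm:obstruction}
Let $G$ be a realization, $0\leq\alpha\leq1$, $0<p,q\leq\infty$, and $s\in\R$. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $G$ is affine, or $\alpha=1$, or $p=2$.
\item There is a $p$-stable $\alpha$-partition for $G$.
\item There is an $\alpha$-partition $\Psi$ such that $M_{p,q}^{s,\alpha}(G;\Psi)=M_{p,q}^{s,\alpha}(G;\Psi')$ for every regrouping $\Psi'$ of $\Psi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:existence} gives (a)$\Rightarrow$(b), and Lemma \ref{lem:compare} gives (b)$\Rightarrow$(c). Assume that (a) fails, and let $\Psi$ be any $\alpha$-partition. Choose $R\geq1$ as in Lemma \ref{lem:local}(a) for $r=1$, and let $R'$ be given by Proposition \ref{prop:angle}.

For each $k\in\mathbb N$, take $x$, $f$, and $g$ from that proposition with $\eps=1/k$. Since $\alpha<1$, the intermediate value theorem gives a $\rho\geq1$ with $\rho=(1+\rho\|x\|)^\alpha$. With $x_k:=D_\rho x$ we then have $D_\rho B(x,r)=U_r(x_k)$ for all $r$. Put $f_k:=f\circ D_\rho^T$, $g_k:=g\circ D_\rho^T$, and $u_k:=f_k-g_k$. Then
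\[\spec f_k\subset U_1(x_k),\qquad\spec g_k\subset U_{R'}(x_k)\setminus U_R(x_k),\qquad\|f_k\|_p>k\|u_k\|_p.\]
The function $\sum_{i\in I_1(x_k)}\psi_i$ equals one on $U_1(x_k)$ and is supported in $U_R(x_k)$. Hence
\begin{equation}\label{eq:recover}
f_k=\sum_{i\in I_1(x_k)}T_{\psi_i}u_k.
\end{equation}

If $(x_k)$ had a bounded subsequence, then along it \eqref{eq:recover} would involve finitely many $\psi_i$ and spectra in a fixed compact set. By \eqref{eq:conv} we would get $\|f_k\|_p\lesssim\|u_k\|_p$, which is false. Thus $\br{x_k}\to\infty$. By Lemma \ref{lem:local}(a), the sets $I_{R'}(x_k)$ have bounded cardinality, and they are pairwise disjoint after passing to a subsequence. The union of the $P_i$ over such a set is connected, since it contains the connected ball $U_{R'}(x_k)$ and each of these $P_i$ meets that ball.

Let $\Psi'$ be the regrouping whose blocks are these sets and the remaining singletons. On $U_{R'}(x_k)$, one member of $\Psi'$ equals one and all others vanish. Together with \eqref{eq:recover}, this gives
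\[\|u_k\|_{M_{p,q}^{s,\alpha}(G;\Psi)}\gtrsim\br{x_k}^s\|f_k\|_p>k\br{x_k}^s\|u_k\|_p\asymp k\|u_k\|_{M_{p,q}^{s,\alpha}(G;\Psi')}.\]
Hence (c) fails.
\end{proof}

\begin{corollary}\label{cor:bapu}
Let $0\leq\alpha<1$. A realization has a generalized $\alpha$-covering with a BAPU if and only if it is affine. For the exponential realization, this is the case if and only if the step is at most two.
\end{corollary}

\begin{proof}
A BAPU is $1$-stable, so necessity follows from Theorem \ref{thm:obstruction}. The remaining statements are contained in Propositions \ref{prop:existence} and \ref{prop:affine}.
\end{proof}

\section{Looking Back and Ahead}\label{sec:ahead}

The three questions from the introduction now have the following answers.
\begin{enumerate}[label=\arabic*)]
\item Every stratified Lie group carries a full scale of $\alpha$-modulation spaces, by Corollary \ref{cor:defined}. For $\alpha=1$, Theorem \ref{thm:main} shows that the canonical affine and the exponential realization give the same spaces in every step.
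\item All coincidences are listed in Theorem \ref{thm:main}. Up to linear changes of variables and for $(p,q)\neq(2,2)$, a space with $\alpha<1$ determines the group, while a space with $\alpha=1$ determines only the dimensions of the layers.
\item For $\alpha<1$ and step at least three there are no BAPUs in exponential coordinates, by Corollary \ref{cor:bapu}. If $p\neq2$, Theorem \ref{thm:obstruction} also excludes every other non-empty class of partitions that is closed under regrouping.
\end{enumerate}

Two problems seem natural. When $\alpha<\gamma(G,H)$, one can ask for the smallest loss $s_1-s_2$ for which $M_{p,q}^{s_1,\alpha}(G)$ embeds into $M_{p,q}^{s_2,\alpha}(H)$. Neither family of balls is then subordinate to the other, and our arguments do not give this number. Secondly, the uniform covering ($\alpha=0$) makes sense on every simply connected nilpotent Lie group, and Benoist \cite{Benoist} found such groups with no complete left-invariant affine structure. It would be interesting to know whether these groups have any global coordinates in which the uniform covering admits a BAPU.

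\end{document}
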